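# Average Case Tractability of Global Optimization for Non-homogeneous Tensor Product Gaussian Fields

Claude

*Autonomous unpublished manuscript*

## Abstract

We study global maximization on $[0,1]^d$ in the average case setting. The objective is a zero-mean Gaussian field with covariance
$$K(x,y)=\prod_{k=1}^d R_k(x_k,y_k),$$
where the factor $R_k$ carries a weight $g_k$. The class of factors includes Korobov, Gaussian and exponential kernels. Algorithms may use arbitrary linear functionals, chosen adaptively and at random. The information complexity $n(\varepsilon,d)$ is the least number of functionals needed to find, on average, the fraction $1-\varepsilon$ of the expected maximum.

We give upper and lower bounds on the best attainable value for all $n$ and $d$. They agree to leading order whenever $dg_d\to\infty$. For regularly decaying weights with $dg_d\to\infty$ they yield
$$\ln n(\varepsilon,d)=(d\,g_d)^{(1-\varepsilon)^2+o(1)}\,\ln d .$$
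In contrast to approximation, optimization never suffers from the curse of dimensionality, even with constant weights. For arbitrary non-increasing weights, the problem is weakly tractable iff $g_k\to0$, quasi-polynomially tractable iff $g_k=O(1/k)$, and strongly polynomially tractable iff
$$\liminf_{k\to\infty}\frac{\ln (1/g_k)}{\ln k}>2 .$$

## 1. Introduction

Tractability theory asks how the cost of a $d$-variate problem depends on $d$ and on the error threshold $\varepsilon$; see [NW]. In the average case setting, linear problems with values in a Hilbert space are well understood. For Gaussian measures adaption does not help, and the minimal errors are tails of a series of eigenvalues [TWW]. Lifshits, Papageorgiou and Woźniakowski [LPW] used this to characterize tractability of $L_2$-approximation for non-homogeneous tensor product measures. For Korobov kernels they showed that the curse of dimensionality holds unless the weights tend to zero.

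This paper treats the basic nonlinear problem for the same measures: find a point at which the function is nearly maximal. This is also the model behind Bayesian optimization. There is no eigenvalue formula for it, and adaption can help enormously, so lower bounds are the main difficulty.

Wasilkowski [W] proved upper bounds on the average complexity of global optimization and stressed that the complexity itself was unknown. Much later work fixes the dimension and lets $\varepsilon\to0$; see [R, C, CHH] for the Wiener measure. Grünewälder et al. [GAOS] bound the error over classes of kernels with a Hölder condition. For spin glasses, Huang and Sellke [HS] prove sharp high-dimensional lower bounds for algorithms that depend on the input in a Lipschitz way.

The closest work known to us is by Wüthrich, Schölkopf and Krause [WSK]. For any centered Gaussian vector with $N$ coordinates, they find roughly the fraction $\sqrt{\ln n/\ln N}$ of the expected maximum with $n$ evaluations. This is optimal for independent coordinates. On a grid in the cube their guarantee needs $n$ exponential in $d$, and they leave open whether particular covariances allow much less.

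We answer this question for tensor product covariances, with matching lower bounds. The results are as follows.

- The best value attainable with $n$ measurements is given by an explicit formula, up to an error that is negligible when $dg_d\to\infty$ (Theorem 7). To this accuracy, function values on a fixed sparse grid are as good as adaptively chosen linear functionals.
- For regular weights with $dg_d\to\infty$ we have $\ln n(\varepsilon,d)=(dg_d)^{(1-\varepsilon)^2+o(1)}\ln d$ (Corollary 8). For constant weights,
$$n(\varepsilon,d)=\exp\big(d^{\,(1-\varepsilon)^2+o(1)}\big).$$
- Strong polynomial tractability holds iff $\rho_g:=\liminf_k \ln(1/g_k)/\ln k>2$ (Theorem 9).
- Quasi-polynomial tractability holds iff $\sup_k kg_k<\infty$ (Theorem 10).
- Weak tractability holds iff $g_k\to0$, and the curse of dimensionality never holds (Theorem 11).

Polynomial tractability is not fully characterized here. We show that $\rho_g>1$ is sufficient and that $g_k=O(1/k)$ is necessary.

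Section 2 defines the problem. Section 3 contains a bound for adaptive algorithms on an arbitrary Gaussian field, and a tensorization inequality that goes back to King [K1, K2]. Section 4 proves the main results. Section 5 applies them to Korobov and Gaussian kernels, and Section 6 compares optimization with approximation.

## 2. Problem setting

Let $X$ be a zero-mean Gaussian field on $[0,1]^d$ with covariance $K=\prod_{k\le d}R_k$, normalized by $R_k(x,x)=1$. Throughout, $|x-y|$ denotes either the usual distance on $[0,1]$ or, for periodic kernels, the distance on the circle $\mathbb R/\mathbb Z$.

**Assumption (A).** There are constants $c_0\in(0,1]$, $b\in(0,2]$ and functions $\omega_k:[0,1]\to[0,1]$ with $g_k:=\omega_k(1)>0$ such that, for all $k$ and all $x,y,\lambda,t\in[0,1]$,
$$c_0\,\omega_k(|x-y|)\le 1-|R_k(x,y)|\le 1-R_k(x,y)\le c_0^{-1}\omega_k(|x-y|),$$
$$\lambda^2\omega_k(t)\le\omega_k(\lambda t)\le\lambda^b\omega_k(t).$$

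We call $g_k$ the weights. The model case is $\omega_k(t)=g_kt^\alpha$. Under (A) the field has continuous paths.

An algorithm evaluates $n$ continuous linear functionals on $C([0,1]^d)$ and outputs a point $\hat x$. Each functional, and the output, may depend measurably on the values seen so far and on an independent random seed. The average error is $\mathbb E[\max X-X(\hat x)]$. With no information the error equals
$$M_d:=\mathbb E\max X .$$

Let $v(n,d)$ be the supremum of $\mathbb EX(\hat x)$ over all algorithms. For the normalized error criterion, the information complexity is
$$n(\varepsilon,d)=\min\{n:\ v(n,d)\ge(1-\varepsilon)M_d\},\qquad \varepsilon\in(0,1).$$
Define $v^{\rm non}$ and $n^{\rm non}$ in the same way, allowing only function values at points fixed in advance. We prove all upper bounds for $n^{\rm non}$ and all lower bounds for $n$. The results therefore also hold for adaptive function values.

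The problem is said to be

- *weakly tractable* if $\ln n(\varepsilon,d)=o(d+\varepsilon^{-1})$ as $d+\varepsilon^{-1}\to\infty$;
- *quasi-polynomially tractable* if $\ln n(\varepsilon,d)\le C(1+\ln d)(1+\ln\varepsilon^{-1})$;
- *polynomially tractable* if $n(\varepsilon,d)\le Cd^{\,q}\varepsilon^{-p}$, and *strongly* so if one can take $q=0$.

It suffers from the *curse of dimensionality* if $n(\varepsilon,d)\ge e^{cd}$ for some fixed $\varepsilon,c>0$ and infinitely many $d$.

Our bounds are expressed through metric entropy. For $q>0$, let $e^{-h_k(q)}$ be the largest $t\in(0,1]$ with $\omega_k(t)\le1/q$, and put
$$H(q)=\sum_{k=1}^dh_k(q).$$
With $\ln^+u=\max(0,\ln u)$, Assumption (A) gives, for $q\le q'$,
$$\tfrac12\ln^+(qg_k)\le h_k(q)\le\tfrac1b\ln^+(qg_k),\qquad 0\le h_k(q')-h_k(q)\le\tfrac1b\ln\frac{q'}q. \tag{1}$$
In particular $H(1)=0$.

Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $c_0$ and $b$. They may change from line to line.

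## 3. General Bounds

In this section $X$ is any continuous zero-mean Gaussian field of unit variance on a compact set. Write $X(x)=\xi(\Phi(x))$, where $\xi$ is an isonormal process on an infinite-dimensional Hilbert space and $\|\Phi(x)\|=1$. For a set $T$ of vectors put $w(T)=\mathbb E\sup_{t\in T}\xi(t)$. We use three classical facts; see [BLM].

**(G1)** *Sudakov–Fernique.* If $\|u_x-u_y\|\le\|u'_x-u'_y\|$ for all $x,y$, then $w(\{u_x\})\le w(\{u'_x\})$. In particular $w(AT)\le\|A\|\,w(T)$ for a linear operator $A$.

**(G2)** *Concentration.* If all vectors in $T$ have norm at most $\sigma$, then
$$\mathbb E\exp\big(\beta\sup\nolimits_T\xi\big)\le \exp\big(\beta w(T)+\beta^2\sigma^2/2\big).$$
Hence $\mathbb P(\sup_T\xi\ge w(T)+u)\le e^{-u^2/2\sigma^2}$. For $N$ such sets, $w(\bigcup T_j)\le\max_j w(T_j)+\sigma\sqrt{2\ln N}$.

**(G3)** *Dudley.* If $\|\psi(x)-\psi(y)\|^2\le\gamma(|x-y|/\ell)^a$ on an interval of length $\ell$, then $w(\{\psi(x)\})\le C_a\sqrt\gamma$.

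We also need the standard description of adaptive Gaussian information [TWW, Chapter 6]. After orthonormalization, an algorithm observes $z_i=\xi(e_i)$ for $i\le n$. A redundant measurement is replaced by a new one. Let $\mathcal F_i$ be generated by the seed and $z_1,\dots,z_i$.

The vectors $e_i$ are orthonormal, $e_i$ is $\mathcal F_{i-1}$-measurable, and $z_i$ is standard normal given $\mathcal F_{i-1}$. Let $P_i$ be the projection onto ${\rm span}(e_1,\dots,e_i)$. Then
$$\mu_i(x):=\mathbb E[X(x)\mid\mathcal F_i]=\sum_{j\le i}z_j\langle e_j,\Phi(x)\rangle .$$
Given $\mathcal F_i$, the field $X-\mu_i$ is zero-mean Gaussian and is represented by the vectors $(I-P_i)\Phi(x)$. Moreover,
$$\mathbb EX(\hat x)=\mathbb E\mu_n(\hat x),\qquad |\mu_i(x)|\le\|z\|\,\|P_i\Phi(x)\|,\qquad\mathbb E\|z\|\le\sqrt n. \tag{2}$$

Fix $\eta\in(0,1)$. An orthogonal projection $P$ *exposes* a point $x$ if $\|P\Phi(x)\|^2\ge\eta$. It exposes a set if it exposes some point of the set.

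The next lemma says that an adaptive algorithm gains essentially only from the sets it exposes, however cleverly it selects them. First-visit arguments of a similar flavor are used for search on trees in [AM].

**Lemma 1.** Let $U_1,\dots,U_N$ be compact sets with $w(\Phi(U_j))\le W$. Suppose that no projection of rank at most $n$ exposes more than $N_0$ of them. Then every algorithm satisfies
$$\mathbb E\max_{x\in\bigcup U_j}\mu_n(x)\le\sqrt{2\ln(1+N_0)}+W+r,\qquad r=\sqrt{\eta n}.$$
If the sets are single points, one can take $W=0$ and $r=\sqrt{2\eta\ln N}$.

**Proof.** Let $\tau_j$ be the first $i\le n$ such that $P_i$ exposes $U_j$, and let $\tau_j=n+1$ if there is none. Since $P_i$ is $\mathcal F_{i-1}$-measurable, $\{\tau_j=i\}\in\mathcal F_{i-1}$. We have
$$\max_{U_j}\mu_n\le\max_{U_j}\mu_{\tau_j-1}+Y_j,\qquad Y_j:=\max_{U_j}(\mu_n-\mu_{\tau_j-1}).$$

By (2), the first term is at most $\sqrt\eta\,\|z\|$ for every $j$. This contributes $\sqrt{\eta n}$. If $U_j=\{x_j\}$, then $\mu_{\tau_j-1}(x_j)$ is a sum of conditionally Gaussian increments whose predictable variances add up to less than $\eta$. So $\mathbb E\exp(\beta\mu_{\tau_j-1}(x_j))\le e^{\beta^2\eta/2}$, and the expected maximum over $j$ is at most $\sqrt{2\eta\ln N}$.

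Next, $Y_j=0$ if $\tau_j=n+1$. On $\{\tau_j=i\}$ with $i\le n$, Jensen's inequality, (G1) and (G2) give
$$\mathbb E[e^{\beta Y_j}\mid\mathcal F_{i-1}]\le\mathbb E\big[e^{\beta\max_{U_j}(X-\mu_{i-1})}\mid\mathcal F_{i-1}\big]\le e^{\beta W+\beta^2/2}.$$
Every set with $\tau_j\le n$ is exposed by $P_n$, so $\sum_j\mathbb P(\tau_j\le n)\le N_0$. Hence
$$\mathbb Ee^{\beta\max_jY_j}\le(1+N_0)\,e^{\beta W+\beta^2/2}.$$
Take logarithms, use Jensen's inequality and optimize over $\beta>0$. $\Box$

To count exposed points we use the Schatten norms $\|A\|_p=({\rm tr}\,A^p)^{1/p}$ of positive semidefinite matrices. The next lemma is a form of King's multiplicativity theorem for entanglement breaking maps [K1, K2]. We include a proof by his method. It uses the Lieb–Thirring inequality
$${\rm tr}\,(VZV^{T})^r\le{\rm tr}\big((V^TV)^rZ^r\big),\qquad Z\ge0,\ r\ge1 .$$

**Lemma 2.** Let $p>1$ and $s\ge1$. For $k\le d$, let $\{\varphi_k(x)\}_{x\in G_k}$ be a finite family of vectors in a Euclidean space, and put
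$$B_k=\sup\Big\{\sum_{x\in G_k}\langle\varphi_k(x),A\varphi_k(x)\rangle^s:\ A\ge0,\ \|A\|_p\le1\Big\}.$$
Then, with $\Phi(x)=\bigotimes_k\varphi_k(x_k)$, every $A\ge0$ on the tensor product satisfies
$$\sum_{x\in\prod G_k}\langle\Phi(x),A\Phi(x)\rangle^s\le\|A\|_p^s\prod_{k=1}^dB_k .$$

**Proof.** For $x\in G_1$ define $A_x\ge0$ on the remaining factors by $\langle u,A_xu\rangle=\langle\varphi_1(x)\otimes u,A(\varphi_1(x)\otimes u)\rangle$. By induction on $d$, it suffices to show that $\sum_x\|A_x\|_p^s\le B_1\|A\|_p^s$.

Let $r$ and $s'$ be the exponents conjugate to $p$ and $s$. By duality there are matrices $Z_x\ge0$ with $\|Z_x\|_r=1$, and numbers $a_x\ge0$ with $\|a\|_{s'}=1$, such that for $u_x=\sqrt{a_x}\,\varphi_1(x)$,
$$\Big(\sum_x\|A_x\|_p^s\Big)^{1/s}=\sum_xa_x{\rm tr}(A_xZ_x)\le\|A\|_p\,\Big\|\sum_xu_xu_x^T\otimes Z_x\Big\|_r .$$
Let $U$ be the matrix with columns $u_x$. The Lieb–Thirring inequality with $V=U\otimes I$ and $Z=\bigoplus_x Z_x$ gives
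$$\Big\|\sum_xu_xu_x^T\otimes Z_x\Big\|_r^r\le\sum_x\big((U^TU)^r\big)_{xx}\,{\rm tr}\,Z_x^r=\Big\|\sum_xu_xu_x^T\Big\|_r^r .$$
Finally, by duality and Hölder's inequality,
$$\Big\|\sum_xu_xu_x^T\Big\|_r=\sup_{A'\ge0,\ \|A'\|_p\le1}\ \sum_xa_x\langle\varphi_1(x),A'\varphi_1(x)\rangle\le B_1^{1/s}.\qquad\Box$$

## 4. Tensor Product Problems

From now on (A) holds. We write $R_k(x,y)=\langle\varphi_k(x),\varphi_k(y)\rangle$ and $\Phi(x)=\bigotimes_k\varphi_k(x_k)$.

### 4.1 Four Estimates

Put $D(x,y)=\sum_k(1-|R_k(x_k,y_k)|)$. Then
$$|K|\le e^{-D},\qquad 1-K\le\sum_k(1-R_k). \tag{3}$$
The second inequality holds for any product of numbers in $[-1,1]$. By (G1), it implies that families $T_k$ of unit vectors satisfy
$$w(T_1\otimes\cdots\otimes T_d)\le\sum_kw(T_k), \tag{4}$$
where the left side refers to the set of all products. This is a Chevet-type inequality.

**Lemma 3.**

(a) If $Q$ is a box with side lengths $\ell_k$, then $w(\Phi(Q))\le C\sum_k\sqrt{\omega_k(\ell_k)}$. Also $\|\Phi(x)-\Phi(y)\|^2\le C\sum_k\omega_k(\ell_k)$ for $x,y\in Q$.

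(b) If $T=\prod_k\{x_k,y_k\}$ and $\gamma_k=\omega_k(|x_k-y_k|)$, then
$$w(\Phi(T))\ge c\Big(1+\sum_k\gamma_k\Big)^{-1/2}\sum_k\sqrt{\gamma_k}.$$

(c) Let $s>0$ and divide $[0,1]$ into $m\ge e^{h_k(s)}$ equal intervals $I$. Then for every $x$,
$$\sum_I\sup_{y\in I}e^{-s(1-|R_k(x,y)|)/8}\le Cm\,e^{-h_k(s)},\qquad\int_0^1e^{-s(1-|R_k(x,y)|)}dy\le Ce^{-h_k(s)} .$$

**Proof.** Part (a) follows from (3), (4) and (G3).

For (b), two points of $T$ that differ in the coordinates $k\in J$ satisfy
$$1-K\ge1-\exp\Big(-c_0\sum_J\gamma_k\Big)\ge \frac{c_0\sum_J\gamma_k}{1+\sum_k\gamma_k}.$$
Apply (G1) to a multiple of the field $u\mapsto\sum_k\sqrt{\gamma_k}\,\zeta_k\mathbf 1\{u_k\ne x_k\}$ on $T$, where the $\zeta_k$ are independent standard normal.

For (c), put $t=e^{-h_k(s)}$. The case $t=1$ is trivial. Otherwise $\omega_k(t)=1/s$, so $1-|R_k(x,y)|\ge c_0j^b/s$ when $|x-y|\ge jt$ and $j\in\mathbb N$. Since $mt\ge1$, at most $C(j+1)mt$ intervals lie within distance $(j+1)t$ of $x$. Summing over $j\ge0$ proves the first bound, and the second follows from it. $\Box$

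For $q\ge1$, divide the $k$th axis into $m_k=\lceil e^{h_k(q)}\rceil$ equal intervals. We call the resulting boxes the *$q$-cells*. There are at most $e^{H(q)+d}$ of them. By Lemma 3(a), the image of each cell under $\Phi$ has $w\le Cd/\sqrt q$ and squared diameter at most $Cd/q$.

**Lemma 4.** Let $1\le s\le q$. A projection of rank at most $n$ exposes at most $N_0$ centers of $q$-cells, where
$$\ln N_0= H(q)-H(s)+Cd+s\Big(\frac{C\ln n}{\ln(es)}+\ln\frac1\eta\Big).$$

**Proof.** Apply Lemma 2 with $G_k$ the set of midpoints and $p=2+\frac12\log_2s$. We claim that $B_k\le Cm_ke^{-h_k(s)}$. Let $A\ge0$ have $\|A\|_p\le1$ and eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$.

Suppose that $\lambda_2>\lambda_1/2$. Then $\lambda_1^p(1+2^{-p})\le1$, and by (1),
$$\lambda_1^s\le\exp\big(-\sqrt s/(8p)\big)\le Cs^{-1/b}\le Ce^{-h_k(s)} .$$
This proves the claim in the first case.

Suppose that $\lambda_2\le\lambda_1/2$. Let $\psi$ be a unit top eigenvector and put $\sigma_x=(1-\langle\varphi_k(x),\psi\rangle^2)^{1/2}$. Then $\langle\varphi_k(x),A\varphi_k(x)\rangle\le1-\sigma_x^2/2$. Let $x_0\in G_k$ minimize $\sigma_x$.

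For unit vectors, $(1-\langle u,u'\rangle^2)^{1/2}$ is the operator norm of $uu^T-u'u'^T$, so it obeys the triangle inequality. Therefore
$$1-|R_k(x,x_0)|\le1-R_k(x,x_0)^2\le(\sigma_x+\sigma_{x_0})^2\le4\sigma_x^2 .$$
The claim now follows from Lemma 3(c).

Finally, let $A$ be the compression of the projection to the span of the vectors $\Phi(x)$, $x\in\prod G_k$. Then $0\le A\le I$ and ${\rm tr}\,A\le n$, so $\|A\|_p\le n^{1/p}$. By Lemma 2, the number of exposed centers is at most $\eta^{-s}n^{s/p}\prod_k B_k$. $\Box$

Next we bound the expected maximum over a box from below. We use the second moment method, as for the random energy model [D].

**Lemma 5.** There is a constant $C_1\ge1$ with the following property. Let $q_0\ge1$, $Q=\prod_k[0,e^{-h_k(q_0)}]$ and $E(s)=H(s)-H(q_0)$. If
$$C_1d\le S\le E(S)-C_1d,$$
then $\mathbb E\max_QX\ge\sqrt{2S}-Cd/\sqrt S$.

**Proof.** Let $\nu$ be the uniform distribution on $Q$. By Lemma 3(c), for all $s>0$,
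$$\iint e^{-sD}\,d\nu\,d\nu\le e^{C_0d-E(s)}, \tag{5}$$
with $C_0$ depending only on $c_0$ and $b$. Put $a=S/d\ge C_1$ and $D_1=\ln(2a^2)$. We split the integral
$$J=\iint\exp\Big(\frac{2S}{1+e^{D}}\Big)d\nu\,d\nu$$
into three parts and use (1) and (5).

- On $\{D\le1\}$ we have $2/(1+e^D)\le1-D/3$. This part is at most $e^{S+C_0d-E(S/3)}$, which is at most $1$ for large $C_1$.
- On $\{1<D\le D_1\}$ the integrand is at most $e^{2S/3}$. By (5) with $s=d/D_1$, this set has measure at most $e^{(1+C_0)d-E(d/D_1)}$. So this part is at most $\exp\big(d\,[-a/3+b^{-1}\ln(aD_1)+1+C_0-C_1]\big)$, which is at most $1$ for large $C_1$.
- On $\{D>D_1\}$ the integrand is at most $e^{S/a^2}=e^{d/a}$.

Thus $J\le3e^{d/a}$.

Let $u=\sqrt{2S}$ and $Y=\nu\{x:X(x)\ge u\}$. Then $\mathbb EY\ge ce^{-S}/\sqrt S$. By (3),
$$\mathbb P\big(X(x)\ge u,\,X(y)\ge u\big)\le\mathbb P\big(X(x)+X(y)\ge2u\big)\le\exp\Big(-\frac{2S}{1+e^{-D(x,y)}}\Big),$$
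so $\mathbb EY^2\le e^{-2S}J$. Hence
$$\mathbb P(\max\nolimits_QX\ge u)\ge\frac{(\mathbb EY)^2}{\mathbb EY^2}\ge cS^{-1}e^{-d^2/S}.$$

By (1), $S\le H(S)\le(d/b)\ln S$. This gives $S\le Cd\ln(ed)$ and so $1+\ln S\le Cd^2/S$. The tail bound in (G2) now yields $u-\mathbb E\max_QX\le Cd/\sqrt S$. $\Box$

Our algorithm samples on a sparse grid in a box and maximizes the conditional mean. The grids are of the type introduced in [S, WW].

**Lemma 6.** Let $Q=\prod_k[0,\ell_k]$ with $\ell_k\in[0,1]$, and put $\gamma_k=\omega_k(\ell_k)$.

(a) Let $a_k\ge0$, $0<s\le b/4$, $t>0$ and $\tilde\gamma_k=\gamma_ke^{sa_k}$. If $\ln n\ge t+\sum_ke^{-a_k}$, then
$$v^{\rm non}(n,d)\ge\mathbb E\max_QX-C\exp\Big(-\frac{st}2+C\sum_k\tilde\gamma_k\Big)\sum_k\sqrt{\tilde\gamma_k}.$$

(b) Let $\sum_k\gamma_k\le\Lambda$ with $1\le\Lambda\le d$, and let $\delta\in(0,1)$. If $\ln n\ge C(\Lambda+\ln\delta^{-1})\ln(ed/\Lambda)$, then
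$$v^{\rm non}(n,d)\ge\mathbb E\max_QX-\delta\sum_k\sqrt{\gamma_k}.$$

**Proof.** For $l\ge0$, let $V_{k,l}$ be spanned by $\varphi_k$ at the points $j\ell_k2^{-l}$, $0\le j<2^l$. Let $V_{k,-1}=\{0\}$, and let $P_{k,l}$ project onto $V_{k,l}\ominus V_{k,l-1}$. By continuity, $\varphi_k(x)=\sum_lP_{k,l}\varphi_k(x)$ on $[0,\ell_k]$.

Define costs $\chi_k(0)=0$ and $\chi_k(l)=a_k+l\ln4$ for $l\ge1$. For $\mathbf l=(l_1,\dots,l_d)$ put $\chi(\mathbf l)=\sum_k\chi_k(l_k)$ and $P_{\mathbf l}=\bigotimes_kP_{k,l_k}$. We sample $X$ on all product grids of level $\mathbf l$ with $\chi(\mathbf l)\le t$. The number of points is at most
$$\sum_{\mathbf l}2^{l_1+\dots+l_d}e^{t-\chi(\mathbf l)}=e^t\prod_k(1+e^{-a_k})\le n .$$

Let $P$ project onto the span of $\Phi$ at these points, and let $\mu$ be the conditional mean. Output a maximizer $\hat x$ of $\mu$ on $Q$. Then
$$\mathbb EX(\hat x)=\mathbb E\max_Q\mu\ge\mathbb E\max_QX-w\big((I-P)\Phi(Q)\big).$$

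To bound the last term, put $\tilde\varphi_k(x)=\sum_le^{s\chi_k(l)/2}P_{k,l}\varphi_k(x)$ and $\tilde\Phi=\bigotimes_k\tilde\varphi_k$. Since $(I-P)P_{\mathbf l}=0$ for $\chi(\mathbf l)\le t$,
$$(I-P)\Phi(x)=(I-P)\sum_{\chi(\mathbf l)>t}e^{-s\chi(\mathbf l)/2}P_{\mathbf l}\,\tilde\Phi(x).$$
By (G1), $w((I-P)\Phi(Q))\le e^{-st/2}w(\tilde\Phi(Q))$.

For $l\ge1$, the projection $P_{k,l}$ annihilates $\varphi_k$ at the grid points of level $l-1$. Hence $\|P_{k,l}\varphi_k(x)\|^2\le C\gamma_k2^{-bl}$. Since $4^{sl}\le2^{bl/2}$, we obtain
$$1\le\|\tilde\varphi_k(x)\|^2\le\sigma_k^2:=1+C\tilde\gamma_k .$$
Similarly, for $\ell_k>0$ and $u=|x-y|/\ell_k$,
$$\|\tilde\varphi_k(x)-\tilde\varphi_k(y)\|^2\le C\tilde\gamma_k\sum_{l\ge0}2^{bl/2}\min(2^{-bl},u^b)\le C\tilde\gamma_k\,u^{b/2}.$$
By (G3), $w(\{\tilde\varphi_k(x)\})\le C\sqrt{\tilde\gamma_k}$.

Append to $\tilde\varphi_k(x)$ the coordinate $(\sigma_k^2-\|\tilde\varphi_k(x)\|^2)^{1/2}$, which lies in $[0,C\sqrt{\tilde\gamma_k}]$. The new vectors have constant norm $\sigma_k$ and still have $w\le C\sqrt{\tilde\gamma_k}$. The vector $\tilde\Phi(x)$ is an orthogonal projection of their tensor product. So (G1) and (4) give
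$$w(\tilde\Phi(Q))\le C\prod_k\sigma_k\cdot\sum_k\sqrt{\tilde\gamma_k},$$
which proves (a).

For (b), take $a_k=\ln(d/\Lambda)$ and $s=b/(4\ln(ed/\Lambda))$. Then $\tilde\gamma_k\le2\gamma_k$ and $\sum_k e^{-a_k}=\Lambda$. Apply (a) with $t=2s^{-1}(C'\Lambda+\ln\delta^{-1})$ for a large constant $C'$. $\Box$

### 4.2 The Best Attainable Value

For $n\ge1$, let $\kappa=\kappa(n,d)\in[1,d]$ solve
$$\kappa\ln\frac{ed}\kappa=\ln n .$$
Put $\kappa=1$ if $n<ed$, and $\kappa=d$ if $\ln n>d$. Roughly, $\kappa$ is the order of interaction between variables that $n$ measurements can resolve.

**Theorem 7.** Assume (A). Let
$$\Delta=H(d)-H(d/\kappa),\qquad\Theta=2+H(d)/d .$$
Then for all $n$ and $d$,
$$2\Delta-Cd\ \le\ v^{\rm non}(n,d)^2\ \le\ v(n,d)^2\ \le\ 2\Delta+Cd\ln\Theta,$$
$$2H(d)-Cd\ \le\ M_d^2\ \le\ 2H(d)+Cd\ln\Theta .$$

The error terms are $o(M_d^2)$ as soon as $\Theta\to\infty$. Since $C$ depends only on $c_0$ and $b$, the kernels may also depend on $d$.

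**Proof.** *Upper bounds.* Use $q$-cells with $q=d\Theta^2$, and let $\pi x$ be the center of the cell of $x$. By (1), the number $N$ of cells satisfies
$$\ln N\le H(d)+Cd\ln\Theta\le Cd\Theta .$$
By (G2),
$$\mathbb E\max_x\big(X(x)-X(\pi x)\big)\le C\sqrt d/\Theta+C\Theta^{-1}\sqrt{\ln N}\le C\sqrt{d/\Theta}. \tag{6}$$
Thus $M_d\le\sqrt{2\ln N}+C\sqrt{d/\Theta}$. Squaring gives the upper bound on $M_d^2$. This also settles the case $\ln n>d$, where $\Delta=H(d)$.

Let $\ln n\le d$. Apply Lemma 4 with $s=d/\kappa$ and $\eta=\Theta^{-2}$. Since $\ln n\le\kappa\ln(es)$, we get
$$\ln(1+N_0)\le\Delta+Cd\ln\Theta .$$
By Jensen's inequality, (6) also holds with $\mu_n$ in place of $X$. Now (2) and Lemma 1, applied to the centers, give
$$v(n,d)\le\sqrt{2\Delta+Cd\ln\Theta}+C\sqrt{d/\Theta}.$$
Square this and use $\Delta\le d\Theta$.

*Lower bounds.* Let $\Lambda=c_1\kappa$ for a small constant $c_1$. If $\Lambda<1$, then $\Delta\le(d/b)\ln\kappa\le Cd$ and there is nothing to prove. Otherwise $\ln n\ge\kappa\ln(ed/\kappa)$. For small $c_1$, the hypothesis on $n$ in Lemma 6(b) then holds with $\delta=e^{-\Lambda}$.

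Take the box $Q$ of Lemma 5 with $q_0=d/\Lambda$. It has $\gamma_k\le\Lambda/d$. By (1),
$$\Delta-Cd\le E(d)\le(d/b)\ln\Lambda .$$
We may assume that $E(d)\ge2C_1d$, since otherwise $\Delta\le Cd$. Put $S=E(d)-C_1d$. Then $S\ge C_1d\ge d$, so $E(S)\ge E(d)$ and Lemma 5 applies. Lemmas 5 and 6(b) give
$$v^{\rm non}(n,d)\ge\sqrt{2S}-\frac{Cd}{\sqrt S}-e^{-\Lambda}\sqrt{d\Lambda}\ge\sqrt{2S}-\frac{Cd}{\sqrt S},$$
where the last step uses $S\le(d/b)\ln\Lambda$. Hence $v^{\rm non}(n,d)^2\ge2S-Cd\ge2\Delta-Cd$. Taking $n\ge e^d$ gives the lower bound on $M_d^2$. $\Box$

In the rest of Section 4 the weights are non-increasing, and constants may also depend on the sequence $\{g_k\}$.

**Corollary 8.** Suppose that $\inf_kg_{2k}/g_k>0$ and $L_d:=dg_d\to\infty$. Suppose also that
$$\frac{\ln(\omega_k(t)/g_k)}{\ln t}\to\alpha\qquad\text{as } k\to\infty \text{ and } t\to0 .$$
Then $M_d^2\sim(2d/\alpha)\ln L_d$, and for every fixed $\varepsilon\in(0,1)$,
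$$\ln n(\varepsilon,d)=L_d^{(1-\varepsilon)^2+o(1)}\,\ln d\qquad(d\to\infty).$$
The same formula holds for $n^{\rm non}$.

**Proof.** The first assumption gives $g_k\le C(d/k)^Cg_d$ for $k\le d$, and so $\sum_{k\le d}\ln(g_k/g_d)=O(d)$. By the last assumption, for every $\theta>0$, all large $k$ and all $q$,
$$|h_k(q)-\alpha^{-1}\ln^+(qg_k)|\le\theta\ln^+(qg_k)+C_\theta .$$
Finitely many coordinates contribute only $O(\ln d)$ to $H(q)$ for $q\le d$. Hence, uniformly in $q\in[1,d]$,
$$H(q)=\frac d\alpha\ln^+(qg_d)+o(d\ln L_d).$$
Theorem 7 gives the asymptotics of $M_d$. It also gives, uniformly in $n$ and for both classes of algorithms,
$$\frac{v(n,d)^2}{M_d^2}=\frac{\ln\min(\kappa,L_d)}{\ln L_d}+o(1). \tag{7}$$

Fix $\theta\in(0,1)$ and choose $n$ with $\kappa\sim L_d^\theta$. Then $v/M_d\to\sqrt\theta$. Since $L_d\le d$, the number $\ln n=\kappa\ln(ed/\kappa)$ is of order $L_d^\theta\ln d$. Take $\theta$ slightly below and slightly above $(1-\varepsilon)^2$. $\Box$

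### 4.3 Polynomial Tractability

**Theorem 9.** Global optimization is strongly polynomially tractable iff $\rho_g>2$. It is polynomially tractable if $\rho_g>1$.

**Proof.** *Sufficiency.* Use Lemma 6(a) for the whole cube with $a_k=2\ln k$. Then $\sum_k e^{-a_k}\le2$ and $\tilde\gamma_k=g_kk^{2s}$.

If $\rho_g>1$, choose $s$ so small that $\sum_k\tilde\gamma_k<\infty$. The error is then at most $C\sqrt d\,n^{-s/2}$. If $\rho_g>2$, choose $s$ so that $\sum_k\sqrt{\tilde\gamma_k}<\infty$. The error is then at most $Cn^{-s/2}$. Both claims follow because $M_d\ge M_1>0$.

*Necessity.* We first show that there is a constant $C_2$ such that
$$M_d-v(n,d)\ge c\,m\sqrt{\gamma},\qquad\gamma=\min(g_m,1/m),\qquad\text{whenever } C_2n\le m\le d. \tag{8}$$

Given the output $\hat x$, choose for each $k\le m$ a point $y_k$ at distance $\frac12e^{-h_k(1/\gamma)}$ from $\hat x_k$. Then $\omega_k(|\hat x_k-y_k|)\in[\gamma/4,\gamma]$. Put $y_k=\hat x_k$ for $k>m$, and $T=\prod_k\{\hat x_k,y_k\}$. This set is $\mathcal F_n$-measurable.

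By Lemma 3(b) and (3), the set $\Phi(T)$ has $w\ge cm\sqrt\gamma$ and diameter at most $\delta=C\sqrt{m\gamma}$. Hence $w(P_n\Phi(T))\le\delta\sqrt n$, and $\mu_n$ varies by at most $\delta\|z\|$ on $T$. Therefore
$$\mathbb E\big[\max_TX-X(\hat x)\mid\mathcal F_n\big]\ge w\big((I-P_n)\Phi(T)\big)-\delta\|z\|\ge cm\sqrt\gamma-\delta\sqrt n-\delta\|z\| .$$
Taking expectations proves (8).

Now suppose that $n(\varepsilon,d)\le C\varepsilon^{-p}$. By (2), $v(n,d)\le\sqrt n$, so $M_d\le2\sqrt{n(1/2,d)}$ is bounded. Hence $M_d-v(n,d)\le Cn^{-1/p}$. Apply (8) with $d=m$ and $n=\lfloor m/C_2\rfloor$. This gives $g_m\le Cm^{-2-2/p}$ for large $m$, so $\rho_g>2$. $\Box$

### 4.4 Quasi-Polynomial Tractability

**Theorem 10.** Global optimization is quasi-polynomially tractable iff $\sup_kkg_k<\infty$. If this condition fails, then $v(d^{\,q},d)/M_d\to0$ along a subsequence of dimensions, for every fixed $q\in\mathbb N$.

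**Proof.** *Necessity.* Take a subsequence along which $dg_d\to\infty$. By (1), $\Theta\ge\frac12\ln(dg_d)\to\infty$. For $n=d^{\,q}$ the number $\kappa$ is bounded, so $\Delta=O(d)$. By Theorem 7, $v^2=O(d\ln\Theta)$, while $M_d^2\sim2d\Theta$. So $n(1/2,d)$ is not bounded by a polynomial in $d$.

*Sufficiency.* Let $kg_k\le\Gamma$ with $\Gamma\ge1$, and put $G=\sum_{k\le d}\sqrt{g_k}$. For $\theta\in(0,\frac12]$, let $j$ be the least index with $\sum_{k\le j}\sqrt{g_k}>\theta G$.

Then $2\sqrt{\Gamma j}>\theta G$, which means $G^2<J:=4\Gamma j/\theta^2$. By monotonicity, $g_k\le G^2/k^2$ for $k\le d$. Therefore
$$\sum_{k=j}^dg_k\le\sum_{j\le k\le J}\frac\Gamma k+\sum_{k>J}\frac{G^2}{k^2}\le C\ln\frac e\theta. \tag{9}$$

First take $\theta=\frac12$. Apply Lemma 3(b) with the pairs $\{0,\frac12\}$ for $k\ge j$ and single points for $k<j$. By (9), this gives $M_d\ge cG$.

For general $\theta$, let $Q=\{0\}^{j-1}\times[0,1]^{d-j+1}$. Use (4), treating the last $d-j+1$ coordinates as one factor. It gives
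$$M_d\le\mathbb E\max_QX+C\sum_{k<j}\sqrt{g_k}\le\mathbb E\max_QX+C\theta G .$$
Now apply Lemma 6(b) with $\delta=\theta$ and $\Lambda=\min(d,C\ln(e/\theta))$. We obtain
$$v^{\rm non}(n,d)\ge M_d-C\theta G\qquad\text{whenever } \ln n\ge C\ln(e/\theta)\ln(ed).$$
Choose $\theta=c\varepsilon$. $\Box$

### 4.5 Weak Tractability

**Theorem 11.** Global optimization is weakly tractable iff $g_k\to0$. For all weights and every fixed $\varepsilon$ we have $\ln n^{\rm non}(\varepsilon,d)=o(d)$. So the curse of dimensionality never holds.

**Proof.** *Sufficiency.* Let $g_k\to0$ and fix $\theta\in(0,1)$. Use Lemma 6(b) for the whole cube with $\delta=c\varepsilon/d$. Take $\Lambda=\theta d$ for all large $d$, and $\Lambda=d$ for the remaining $d$. Since $M_d\ge M_1>0$,
$$\ln n^{\rm non}(\varepsilon,d)\le C\big(\theta d+\ln(d/\varepsilon)\big)\ln(e/\theta)+C_\theta .$$
Divide by $d+\varepsilon^{-1}$, pass to the limit, and let $\theta\to0$.

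*Necessity.* Let $g_k\ge g>0$. By (1), for $q\ge1$,
$$\tfrac d2\ln(gq)\le H(q)\le\tfrac db\ln q. \tag{10}$$
So for large $d$ there is $S\ge C_1d$ with $H(S)=S+C_1d$, and $S$ is of order $d\ln d$. Lemma 5 with $q_0=1$ and Theorem 7 give
$$2S-Cd\le M_d^2\le Cd\ln d. \tag{11}$$

Fix a constant $s\ge1$, to be chosen later, and let $d$ be large in terms of $s$. Put $n=\lfloor e^{d/s}\rfloor$ and $\eta=n^{-2}$. We count the $S$-cells exposed by a projection $P$ of rank at most $n$.

Let $x^1,\dots,x^J$ be exposed points with $|K(x^i,x^j)|\le\eta/(2n)$ for $i\ne j$. Their Gram matrix has norm at most $1+J\eta/(2n)$. Hence
$$J\eta\le\sum_j\|P\Phi(x^j)\|^2\le n\Big(1+\frac{J\eta}{2n}\Big),$$
and so $J\le2n^3$.

Take a maximal such family. By (3), every exposed point $y$ satisfies $D(x^j,y)\le\ln(2n^3)$ for some $j$. By Lemma 3(c), the number of exposed cells is at most
$$J\,(2n^3)^s\prod_k\big(Cm_ke^{-h_k(s)}\big)\le\exp\big(S+Cd-\tfrac d2\ln(gs)\big),$$
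where $C$ does not depend on $s$.

Lemma 1, with $W=Cd/\sqrt S$ and $r=n^{-1/2}$, now gives
$$v(n,d)^2\le2S+Cd-d\ln(gs).$$
By (11), we can choose $s$ so large that $v(n,d)^2\le M_d^2-d$. Then
$$1-\frac{v(n,d)}{M_d}\ge\frac d{2M_d^2}\ge\frac c{\ln d}.$$
Thus $n(c/(2\ln d),d)\ge e^{d/s}$ for all large $d$. This excludes weak tractability.

*No curse.* If $g_k\to0$, the claim follows from the first part of the proof. Otherwise (10) holds. Take $\theta=b\varepsilon/2$ and $n$ with $\kappa\sim d^{1-\theta}$. By (10) and Theorem 7,
$$\frac{v^{\rm non}(n,d)^2}{M_d^2}\ge1-\frac{2\theta}b-o(1)=1-\varepsilon-o(1).$$
The right side exceeds $(1-\varepsilon)^2$ for large $d$. Hence $\ln n^{\rm non}(\varepsilon,d)=O(d^{1-\theta}\ln d)$. $\Box$

## 5. Global Optimization and Korobov Kernels

Consider the kernels studied in [LPW],
$$\mathcal R_k(x,y)=1+2g_k\sum_{j\ge1}j^{-2r_k}\cos(2\pi j(x-y)),$$
with $\frac12<r_1\le r_2\le\cdots$ and $1\ge g_1\ge g_2\ge\cdots>0$. Rescaling the field does not change $n(\varepsilon,d)$. So we may work with $R_k=\mathcal R_k/(1+2g_k\zeta(2r_k))$.

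**Theorem 12.** The Korobov kernels satisfy (A) with weights $g_k$. Hence Theorems 7 and 9–11 hold for all such sequences $\{r_k\}$ and $\{g_k\}$. If $\inf_kg_{2k}/g_k>0$ and $dg_d\to\infty$, then Corollary 8 holds with $\alpha=\min(2,2\lim_kr_k-1)$.

**Proof.** Put $\omega_k=g_kf_{r_k}$, where $f_r(0)=0$ and
$$f_r(t)=t^2\Big(1+\int_1^{1/t}u^{2-2r}du\Big).$$
Since $t^{2r-3}=1+(3-2r)\int_1^{1/t}u^{2-2r}du$, we have
$$t^{2r-1}\le\max(1,3-2r)\,f_r(t). \tag{12}$$
It follows that $tf_r'(t)/f_r(t)=2-t^{2r-1}/f_r(t)$ lies between $\min(1,2r-1)$ and $2$. This is the second condition in (A), with $b=\min(1,2r_1-1)$.

In the rest of the proof, constants depend only on $r_1$. For $t=|x-y|\le\frac12$, the number $1-R_k(x,y)$ is comparable to
$$g_k\sum_jj^{-2r_k}\sin^2(\pi jt).$$
By integral comparison, the terms $j\le1/t$ contribute at most $Cf_{r_k}(t)$ to the sum. The remaining terms contribute at most $Ct^{2r_k-1}$, which is at most $Cf_{r_k}(t)$ by (12). For $j\le1/(2t)$ we have $\sin(\pi jt)\ge2jt$, so the sum is at least $cf_{r_k}(2t)\ge cf_{r_k}(t)$.

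Also $1+R_k\ge2/(1+2\zeta(2r_1))$. Together these bounds give the first condition in (A).

Finally, $f_r(t)$ is non-increasing in $r$ and is at least $t^2$. For fixed $r$, $\ln f_r(t)/\ln t\to\min(2,2r-1)$ as $t\to0$. This gives the limit required in Corollary 8. $\Box$

For the weights $g_k=k^{-a}$ and any smoothness parameters, we obtain the following.

- For $0\le a<1$ and fixed $\varepsilon$, $\ \ln n(\varepsilon,d)=d^{\,(1-a)(1-\varepsilon)^2+o(1)}$.
- Weak tractability holds iff $a>0$.
- Quasi-polynomial tractability holds iff $a\ge1$.
- Polynomial tractability holds for $a>1$ and fails for $a<1$.
- Strong polynomial tractability holds iff $a>2$.

The kernels $e^{-g_k|x-y|}$ and $e^{-g_k(x-y)^2}$ with $g_k\le1$ satisfy (A) with $\omega_k(t)=g_kt$ and $\omega_k(t)=g_kt^2$, respectively.

In particular, take the covariance $\exp(-\|x-y\|_2^2/\ell_d^2)$ with length scale $\ell_d\ge1$, and put $L_d=d/\ell_d^2$. Here $H(q)=\frac d2\ln^+(q/\ell_d^2)$. There are two regimes.

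- If $L_d$ is bounded, then Lemmas 3(b) and 6(b) give $\ln n^{\rm non}(\varepsilon,d)\le C\ln(e/\varepsilon)\ln(ed)$.
- If $L_d\to\infty$, then Theorem 7 gives (7). Every algorithm with polynomially many measurements finds only a vanishing fraction of $M_d$.

So length scales of order $\sqrt d$ are exactly the threshold for polynomial cost at fixed accuracy. This scaling was recommended by Hvarfner, Hellsten and Nardi [HHN] on heuristic and experimental grounds.

## 6. Comparison of Optimization and Approximation

The table compares Theorem 12 with the results of [LPW] on $L_2$-approximation for the same Korobov measures. Both problems use the normalized error criterion.

| | $L_2$-approximation [LPW] | Global optimization |
|---|---|---|
| Strong polynomial tractability | iff $\rho_g>1$ | iff $\rho_g>2$ |
| Polynomial tractability | iff $\rho_g>1$ | if $\rho_g>1$; only if $g_k=O(1/k)$ |
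| Quasi-polynomial tractability | only if $\sum_{k\le d}g_k\max(1,\ln g_k^{-1})=O(\ln d)$ | iff $g_k=O(1/k)$ |
| Weak tractability | iff $g_k\to0$ | iff $g_k\to0$ |
| Curse of dimensionality | iff $g_k\not\to0$ | never |

In [LPW] the quasi-polynomial condition for approximation is also shown to be sufficient when $\liminf_k r_k/\ln k>0$.

Neither problem is uniformly easier than the other. For $g_k=k^{-3/2}$, only approximation is strongly polynomially tractable. For $g_k=1/k$, only optimization is quasi-polynomially tractable.

For constant weights, the absence of the curse has a simple explanation. The cost of learning the field on a box is governed by the quantity $\Lambda=\sum_k\omega_k(\ell_k)$, and is roughly $d^{\,\Lambda}$. The expected maximum on that box is of order $\sqrt{d\ln\Lambda}$, which grows very slowly with $\Lambda$. A box with $\Lambda=d^{(1-\varepsilon)^2}$ therefore already contains the fraction $1-\varepsilon$ of the global maximum. Lemmas 1 and 4 show that no adaptive strategy does better to leading order.

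Two questions remain open. The first is polynomial tractability when $\rho_g=1$ and $g_k=O(1/k)$, for example when $g_k=1/k$. The second concerns arithmetic cost. Our results count only information, and we do not bound the cost of maximizing the conditional mean.
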